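\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ssubset}{\subset\subset}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Regularity of plurisubharmonic defining functions]{A note on the existence and optimal regularity of plurisubharmonic defining functions in $\mathbb{C}^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smoothly bounded domain $\Omega\ssubset\C^{n}$, $n\geq 2$, with a smooth defining function whose complex Hessian is non-negative at the boundary points. We show that $\Omega$ has a defining function which is plurisubharmonic in a full neighborhood of $\overline{\Omega}$ and whose gradient has modulus of continuity $t\log(1/t)$. This modulus is optimal. In particular, a plurisubharmonic defining function of class $\mathcal{C}^{2}$ need not exist.
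\end{abstract}
\maketitle

\section{Introduction}

In this note, $\Omega\ssubset\C^{n}$, $n\geq 2$, is a domain with $\mathcal{C}^{\infty}$-smooth boundary $b\Omega$, and $\rho$ is a smooth defining function of $\Omega$ such that
\begin{align}\label{E:psh}
 H_{\rho}(\xi,\xi)(z):=\sum_{j,k=1}^{n}\frac{\partial^{2}\rho}{\partial z_{j}\partial\overline{z}_{k}}(z)\xi_{j}\overline{\xi}_{k}\geq 0
 \quad\text{whenever } z\in b\Omega,\ \xi\in\C^{n}.
\end{align}
One says that $\rho$ is plurisubharmonic on the boundary. We ask whether \eqref{E:psh} forces $\Omega$ to have a defining function which is plurisubharmonic off the boundary as well, and how regular such a function can be.

Forn\ae ss and Herbig \cite{FH1,FH2} obtained plurisubharmonicity up to an error. The main theorem of \cite{FH2} provides, for each $\epsilon>0$, a neighborhood $U$ of $b\Omega$ and smooth defining functions $r_{1}$, $r_{2}$ with
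\begin{align}\label{E:FH}
 H_{r_{i}}(\xi,\xi)\geq-\epsilon\left[|r_{i}|\,|\xi|^{2}+\frac{1}{|r_{i}|}\,|\langle\partial r_{i},\xi\rangle|^{2}\right],\qquad\xi\in\C^{n},
\end{align}
on $U\cap\Omega$ for $i=1$ and on $U\setminus\overline{\Omega}$ for $i=2$. As a consequence, each $\eta\in(0,1)$ is a Diederich--Forn\ae ss exponent \cite{DF1}, that is, $-(-r)^{\eta}$ is strictly plurisubharmonic on $\Omega$ for some defining function $r$ depending on $\eta$. The analogous statement holds outside $\overline{\Omega}$ for $r^{\eta}$, $\eta>1$.

These consequences have since been derived from other hypotheses, see \cite{KLP,Har}, and the extremal values of the admissible exponents have been expressed in terms of boundary data, see \cite{Liu,Yum,AY}. Those results concern exponents tending to $1$, not the exponent $1$ itself. For the latter, the closest result we know of is due to Gallagher and Harz \cite{GH}: if $n=2$, then \eqref{E:psh} yields a smooth plurisubharmonic local defining function near any boundary point of type $4$. Criteria for the existence of such functions in $\C^{2}$ are given in \cite{GH,Mer}.

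We remove the error term from \eqref{E:FH}. A single function works on both sides of $b\Omega$, in every dimension and without any assumption on the type.

\begin{theorem}\label{T:Main}
Suppose that the smooth defining function $\rho$ of $\Omega\ssubset\C^{n}$ satisfies \eqref{E:psh}. Then $\Omega$ has a defining function $r$ of class $\mathcal{C}^{1}$ which is plurisubharmonic on a neighborhood $D$ of $\overline{\Omega}$, is smooth and strictly plurisubharmonic on $D\setminus b\Omega$, and satisfies
\begin{align}\label{E:Main1}
 |\nabla^{k}(r-\rho)|\leq C_{k}\,|\rho|^{2-k}\log\frac{1}{|\rho|},\qquad k=0,1,2,\dots,
\end{align}
at all points of $D\setminus b\Omega$ near $b\Omega$. Moreover,
\begin{align}\label{E:Main2}
 |\nabla r(z)-\nabla r(z')|\leq C\,|z-z'|\log\frac{1}{|z-z'|}
\end{align}
for $z,z'\in D$ with $0<|z-z'|\leq\frac12$. In particular, $r\in\mathcal{C}^{1,\alpha}(D)$ for all $\alpha<1$.
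\end{theorem}

Unlike $r_{1}$ and $r_{2}$, the function $r$ need not be smooth across $b\Omega$. This cannot be avoided. In fact, \eqref{E:Main2} cannot be improved, even if plurisubharmonicity is required only inside $\Omega$.

\begin{theorem}\label{T:Sharp}
Let $n\geq2$, and let $\mu$ be a concave, strictly increasing function on $[0,\infty)$ with $\mu(0)=0$ and $\mu(t)=o(t\log(1/t))$ as $t\to0$. Then there is a domain $\Omega\ssubset\C^{n}$ with a smooth defining function satisfying \eqref{E:psh} which has the following property. If $r$ is a $\mathcal{C}^{1}$ defining function of $\Omega$ with
\begin{align*}
 |\nabla r(z)-\nabla r(z')|=\mathcal{O}\bigl(\mu(|z-z'|)\bigr),
\end{align*}
then there is no neighborhood $U$ of $b\Omega$ such that $r$ is plurisubharmonic on $U\cap\Omega$.
\end{theorem}

The case $\mu(t)=t$ shows that \eqref{E:psh} does not imply the existence of a plurisubharmonic defining function of class $\mathcal{C}^{1,1}$, let alone a smooth one. We are not aware of an earlier example of this kind.

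Theorem \ref{T:Main} reaches the exponent $1$, and it contains the main theorem of \cite{FH2}, which is not used in its proof:

\begin{corollary}\label{C:DF}
Let $\Omega$, $D$ and $r$ be as in Theorem \ref{T:Main}. Then
\begin{enumerate}
 \item[(i)] $-(-r)^{\eta}$ is strictly plurisubharmonic on $\Omega$ for all $\eta\in(0,1]$, and $r^{\eta}$ is strictly plurisubharmonic on $D\setminus\overline{\Omega}$ for all $\eta\geq1$;
 \item[(ii)] the pluricomplex Green function of $\Omega$ with any fixed pole is $\mathcal{O}(\operatorname{dist}(z,b\Omega))$ as $z\to b\Omega$;
 \item[(iii)] for each $\epsilon>0$ there are smooth defining functions $r_{1}$, $r_{2}$ satisfying \eqref{E:FH}.
\end{enumerate}
\end{corollary}

The plan of the note is the following. In Section \ref{S:prelim} we recall the obstruction term of \cite{FH2} and show that it is, up to a controlled error, the complex Hessian of $\log(\partial\rho/\partial z_{n})$. In Section \ref{S:modification} we use this to cancel the obstruction, at the price of one additional complex variable. That variable is eliminated in Section \ref{S:elimination}. The outcome is a local plurisubharmonic approximation of $\rho$ on $\{|\rho|<\delta\}$ with error $\delta^{2}\log(1/\delta)$. These approximations are patched in Section \ref{S:proof} to give Theorem \ref{T:Main}. Theorem \ref{T:Sharp} is proved in Section \ref{S:example}, and Corollary \ref{C:DF} in Section \ref{S:DF}.

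\section{Preliminaries and the obstruction term}\label{S:prelim}

For a function $f$ and $\xi\in\C^{n}$ we abbreviate
\begin{align*}
 \xi f=\langle\partial f,\xi\rangle=\sum_{j}\xi_{j}\frac{\partial f}{\partial z_{j}},\qquad
 \overline{\xi}f=\sum_{j}\overline{\xi}_{j}\frac{\partial f}{\partial\overline{z}_{j}}.
\end{align*}
For complex-valued $f$ we set $H_{f}=H_{\Re f}+iH_{\Im f}$. We drop the arguments of $H_{f}$ when they are clear. The notation $A\lesssim B$ means $A\leq CB$, with $C$ independent of the points, vectors and small parameters under consideration. As in \cite{FH2}, the estimate $|ab|\leq\epsilon|a|^{2}+|b|^{2}/(4\epsilon)$ is called the (sc)-(lc) inequality.

We take $\rho$ to be defined on a neighborhood of $\overline{\Omega}$ so small that the sets $\{|\rho|<\delta\}$ form a neighborhood basis of $b\Omega$. Near $b\Omega$, let $\pi$ be the nearest point projection onto $b\Omega$, and let $\nu=\nabla\rho/|\nabla\rho|^{2}$. For $z$ near $b\Omega$ and a constant vector $\xi$ put
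\begin{align*}
 \lambda=\nu\bigl(H_{\rho}(\xi,\xi)\bigr)(\pi(z)),\qquad
 P=H_{\rho}(\xi,\xi)(\pi(z))+\rho(z)^{2}|\xi|^{2}.
\end{align*}
The number $\lambda$ is real, and both summands of $P$ are non-negative. Since $z-\pi(z)=\rho(z)\nu(\pi(z))+\mathcal{O}(\rho(z)^{2})$, Taylor's formula gives
\begin{align}\label{E:Taylor}
 H_{\rho}(\xi,\xi)(z)=H_{\rho}(\xi,\xi)(\pi(z))+\rho(z)\lambda+\mathcal{O}(\rho(z)^{2})|\xi|^{2}.
\end{align}
The term $\rho\lambda$ is the obstruction to plurisubharmonicity identified in \cite{FH1,FH2}.

Fix a boundary point. We may assume that it is the origin and that $\rho_{n}:=\partial\rho/\partial z_{n}$ does not vanish there. Let $G$ be a smooth branch of $\log\rho_{n}$ near $0$.

\begin{lemma}\label{L:G}
For $z$ near $0$ and all $\xi\in\C^{n}$,
\begin{align*}
 |\overline{\xi}G|\lesssim\sqrt{P}\qquad\text{and}\qquad|H_{G}(\xi,\xi)-\lambda|\lesssim|\xi|\sqrt{P}.
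\end{align*}
\end{lemma}

The first estimate is the one behind the use of the vector field $\rho_{n}^{-1}\partial/\partial z_{n}$ by Boas and Straube \cite{BS}.

\begin{proof}
Passing from $z$ to $\pi(z)$ changes the two left hand sides by $\mathcal{O}(|\rho||\xi|)$ and $\mathcal{O}(|\rho||\xi|^{2})$, respectively. As $|\rho||\xi|\leq\sqrt{P}$, we may assume that $z\in b\Omega$. Set $f=H_{\rho}(\xi,\xi)$, so that $P=f(z)$.

We have $\rho_{n}\,\overline{\xi}G=H_{\rho}(\partial/\partial z_{n},\xi)$. Thus the first estimate is the Cauchy--Schwarz inequality for the non-negative form $H_{\rho}(z)$.

Next, $f\geq0$ on the compact manifold $b\Omega$. Denote by $\nabla_{b}f$ its gradient along $b\Omega$. Taylor's formula on the geodesic through $z$ in the direction of $\nabla_{b}f$ gives $0\leq f(z)+t|\nabla_{b}f(z)|+Ct^{2}|\xi|^{2}$ for all $t\in\R$. Hence $|\nabla_{b}f|\lesssim|\xi|\sqrt{f}$. (This is Glaeser's inequality; the argument is the one credited to McNeal in \cite{FH2}.) Since $\nabla f=\lambda\nabla\rho+\nabla_{b}f$ at $z$, we get
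\begin{align*}
 H_{G}(\xi,\xi)=\frac{1}{\rho_{n}}\frac{\partial f}{\partial z_{n}}-(\xi G)(\overline{\xi}G)=\lambda+\mathcal{O}\bigl(|\xi|\sqrt{P}\bigr).
\end{align*}
\end{proof}

Because $\lambda$ is real and $\sqrt{P}\lesssim|\xi|$, Lemma \ref{L:G} and \eqref{E:Taylor} imply
\begin{align}\label{E:ReIm}
 |H_{\rho}-\rho H_{\Re G}-P|\lesssim|\rho||\xi|\sqrt{P},\qquad
 |H_{\rho}|+|H_{\Im G}|\lesssim|\xi|\sqrt{P}.
\end{align}

\section{Modification of $\rho$ with an additional variable}\label{S:modification}

By \eqref{E:ReIm}, the obstruction term is absent from the complex Hessian of $\rho e^{-\Re G}$. However, a mixed term containing $\xi(\Re G)$ appears, and it is not bounded by $\sqrt{P}$. We therefore subtract a new variable $\zeta\in\C$ from $G$ and set
\begin{align*}
 h(z,\zeta)=\Re\bigl(G(z)-\zeta\bigr),\qquad\theta(z,\zeta)=\Im\bigl(G(z)-\zeta\bigr).
\end{align*}
Vectors in $\C^{n+1}$ are written as $X=(\xi,\xi_{n+1})$.

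\begin{proposition}\label{P:lift}
There are constants $A\geq1$, $M>0$, $c>0$ and a ball $B\subset\C^{n+1}$ centered at $(0,G(0))$ such that the functions $\psi=1+M|z|^{2}$ and
\begin{align*}
 R=\rho e^{-h}+A(\rho^{2}+\theta^{2})\psi
\end{align*}
satisfy $\psi\leq2$ and $H_{R}(X,X)\geq c|Xh|^{2}$ on $\overline{B}$ for all $X\in\C^{n+1}$.
\end{proposition}

\begin{proof}
Note that $H_{h}(X,X)=H_{\Re G}(\xi,\xi)$ and $H_{\theta}(X,X)=H_{\Im G}(\xi,\xi)$. Also, $\overline{Xh}+i\,\overline{X\theta}=\overline{X}(G-\zeta)=\overline{\xi}G$, so Lemma \ref{L:G} gives
\begin{align}\label{E:Xh}
 |Xh|\lesssim|X\theta|+\sqrt{P}.
\end{align}
We compute
\begin{align*}
 H_{\rho e^{-h}}=e^{-h}\Bigl[H_{\rho}-\rho H_{h}-2\Re\bigl(X\rho\,\overline{Xh}\bigr)+\rho|Xh|^{2}\Bigr].
\end{align*}
Where $|h|\leq1$, it follows from \eqref{E:ReIm} and \eqref{E:Xh} that this is at least
\begin{align*}
 e^{-1}P-C\Bigl[|\rho||\xi|\sqrt{P}+|X\rho|\bigl(|X\theta|+\sqrt{P}\bigr)+|\rho|\bigl(|X\theta|^{2}+P\bigr)\Bigr].
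\end{align*}
By the (sc)-(lc) inequality there is a constant $C_{1}$ such that, near $(0,G(0))$,
\begin{align}\label{E:first}
 H_{\rho e^{-h}}\geq\tfrac14P-C_{1}\bigl(\rho^{2}|\xi|^{2}+|X\rho|^{2}+|X\theta|^{2}\bigr).
\end{align}

Where $M|z|^{2}\leq\frac18$, we have $|X\psi|^{2}\leq\frac{M}{8}|\xi|^{2}$. There, for any real function $f$,
\begin{align*}
 H_{f^{2}\psi}&=2\psi|Xf|^{2}+2\psi fH_{f}+4f\Re\bigl(Xf\,\overline{X\psi}\bigr)+Mf^{2}|\xi|^{2}\\
 &\geq|Xf|^{2}+\tfrac{M}{2}f^{2}|\xi|^{2}-4|f||H_{f}|.
\end{align*}
Apply this to $f=\rho$ and $f=\theta$. The second estimate in \eqref{E:ReIm} and the (sc)-(lc) inequality yield
\begin{align}\label{E:second}
 H_{A(\rho^{2}+\theta^{2})\psi}\geq A\bigl(|X\rho|^{2}+|X\theta|^{2}\bigr)
 +\Bigl(\frac{AM}{2}-C_{2}A^{2}\Bigr)(\rho^{2}+\theta^{2})|\xi|^{2}-\frac{P}{8},
\end{align}
with $C_{2}$ independent of $A$ and $M$. Choose $A=C_{1}+1$, then $M$ with $AM/2-C_{2}A^{2}\geq C_{1}$, and then $B$ so small that all of the above holds on $\overline{B}$. Adding \eqref{E:first} and \eqref{E:second} gives $H_{R}\geq\frac18P+|X\theta|^{2}$. The claim now follows from \eqref{E:Xh}.
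\end{proof}

\section{The elimination of the additional variable}\label{S:elimination}

The goal of this section is the following approximation result.

\begin{proposition}\label{P:local}
Each point of $b\Omega$ has a neighborhood $V$ such that, for all sufficiently small $\delta>0$, there is a continuous plurisubharmonic function $u$ on $\{z\in V:|\rho(z)|<\delta\}$ with
\begin{align*}
 |u-\rho|\lesssim\delta^{2}\log(1/\delta).
\end{align*}
\end{proposition}

We would like to restrict $R$ to $\{h=\theta=0\}$, but this set is in general not a complex manifold. Instead, we shall maximize over $\Re\zeta$ and minimize over $\Im\zeta$. The term $\theta^{2}$ keeps the minimum near $\theta=0$. To keep the maximum near $h=0$ we have to subtract a multiple of $|h|$ from $R$. The next lemma says that this can be done at little cost.

\begin{lemma}\label{L:kink}
Let $B'\ssubset B$ be balls in $\C^{m}$. Let $R$ and $h$ be smooth, real-valued functions on $\overline{B}$ with $H_{R}(X,X)\geq c|Xh|^{2}$ for some $c>0$. Then for all sufficiently small $s>0$ there is a smooth plurisubharmonic function $R_{s}$ on $B$ such that
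\begin{align*}
 \bigl|R_{s}-(R-s|h|)\bigr|\lesssim s^{2}\log(1/s)\quad\text{on } B'.
\end{align*}
\end{lemma}

The proof combines two known devices. One is Demailly's approximation by logarithms of weighted Bergman kernels \cite{Dem1}. The other is the insertion, into the $L^{2}$-estimate for $\dbar$, of an extra weight of which only the gradient is controlled. For this we follow Berndtsson and Charpentier \cite{BC}; see also Delin \cite{Del}.

We use H\"ormander's theorem in the following form, see \cite[Section 4.4]{Hor} or \cite[Section VIII.6]{Dem2}. Let $\varphi$ be smooth and strictly plurisubharmonic on $\overline{B}$, and let $\gamma$ be plurisubharmonic on $B$. Denote by $|f|_{\varphi}$ the length of a $(0,1)$-form $f$ in the metric $H_{\varphi}$. If $\dbar f=0$, then $\dbar v=f$ has a solution with
\begin{align}\label{E:Hormander}
 \int_{B}|v|^{2}e^{-\varphi-\gamma}\leq2\int_{B}|f|_{\varphi}^{2}\,e^{-\varphi-\gamma},
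\end{align}
provided the right hand side is finite. In particular, \eqref{E:Hormander} holds for the solution which is orthogonal to the holomorphic functions in $L^{2}(B,e^{-\varphi-\gamma})$.

\begin{proof}[Proof of Lemma \ref{L:kink}]
Denote the variable in $\C^{m}$ by $x$, and set
\begin{align*}
 t=\frac{s^{2}}{c},\qquad\varphi=\frac{R}{t}+|x|^{2},\qquad\omega=\frac{s}{t}\sqrt{h^{2}+s^{2}},\qquad\Phi=\varphi-\omega.
\end{align*}
Then $H_{\varphi}(X,X)\geq|X|^{2}$ and $|X\omega|^{2}\leq\frac{c}{t}|Xh|^{2}\leq H_{\varphi}(X,X)$. The latter means that $|\dbar\omega|_{\varphi}\leq1$. Moreover, $|\nabla\Phi|\lesssim1/t$, so the oscillation of $\Phi$ on balls of radius $t$ is bounded independently of $s$. Let
\begin{align*}
 K(x)=\sup\Bigl\{|F(x)|^{2}:F\text{ holomorphic on }B,\ \int_{B}|F|^{2}e^{-\Phi}\leq1\Bigr\}.
\end{align*}
This function is positive and equals $\sum|F_{i}|^{2}$ for an orthonormal basis $\{F_{i}\}$ of the weighted Bergman space. Hence $R_{s}:=t\log K$ is smooth and plurisubharmonic. Since $t\Phi=R-s|h|+\mathcal{O}(s^{2})$, it suffices to show that
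\begin{align}\label{E:kernel}
 t^{2}e^{\Phi(x_{0})}\lesssim K(x_{0})\lesssim t^{-2m}e^{\Phi(x_{0})}\quad\text{for } x_{0}\in B'.
\end{align}
The upper bound follows from the mean value inequality on the ball of radius $t$ about $x_{0}$.

For the lower bound, let $\chi$ be a cut-off function supported in that ball, with $0\leq\chi\leq1$, $|\dbar\chi|\lesssim1/t$, and $\chi=1$ where $|x-x_{0}|\leq t/2$. Let $\gamma=2m\log|x-x_{0}|$. As $\omega$ is bounded, the weights $e^{-\varphi-\gamma}$ and $e^{-\varphi-\gamma+\omega/2}$ define the same space of square integrable functions. Let $v$ be the solution of $\dbar v=\dbar\chi$ of minimal norm for the second weight. Then $ve^{\omega/2}$ is orthogonal to the holomorphic functions for the first weight. Therefore \eqref{E:Hormander} gives
\begin{align*}
 \int_{B}|v|^{2}e^{-\Phi-\gamma}
 &\leq2\int_{B}\bigl|\dbar\chi+\tfrac12v\,\dbar\omega\bigr|_{\varphi}^{2}\,e^{-\Phi-\gamma}\\
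 &\leq6\int_{B}|\dbar\chi|_{\varphi}^{2}\,e^{-\Phi-\gamma}+\frac34\int_{B}|v|^{2}e^{-\Phi-\gamma}.
\end{align*}
All these integrals are finite, and so $\int_{B}|v|^{2}e^{-\Phi-\gamma}\lesssim t^{-2}e^{-\Phi(x_{0})}$. Near $x_{0}$ the function $v$ is holomorphic and $e^{-\gamma}$ is not integrable, so $v(x_{0})=0$. Thus $F=\chi-v$ is holomorphic and $F(x_{0})=1$. Since $e^{-\gamma}\gtrsim1$ on $B$, we have $\int_{B}|F|^{2}e^{-\Phi}\lesssim t^{-2}e^{-\Phi(x_{0})}$. This proves \eqref{E:kernel}.
\end{proof}

We also need Kiselman's minimum principle \cite{Kis}: if $V_{1}\subset\C^{n}$ is a ball, $I$ an open interval, and $W(z,\zeta)$ a bounded plurisubharmonic function on $V_{1}\times(\R+iI)$ which does not depend on $\Re\zeta$, then $\inf_{\zeta}W(z,\zeta)$ is plurisubharmonic on $V_{1}$.

\begin{proof}[Proof of Proposition \ref{P:local}]
Take $R$ and $B$ from Proposition \ref{P:lift}, and let $B'$ be a smaller concentric ball. Choose a neighborhood $V$ of $0$ and $a\in(0,1)$ such that
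\begin{align*}
 \{(z,\zeta):z\in V,\ |h|\leq a,\ |\theta|\leq a\}\subset B'.
\end{align*}
From now on $z\in V$ and $|\rho(z)|<\delta$. The function $T=\rho+A(\rho^{2}+\theta^{2})\psi$ does not depend on $\Re\zeta$, and $|R-T|=|\rho||e^{-h}-1|\leq2\delta|h|$ for $|h|\leq a$. Apply Lemma \ref{L:kink} with $s=3\delta$. For $|h|,|\theta|\leq a$ we obtain
\begin{align}\label{E:peak}
 R_{s}\leq T-\delta|h|+E,\qquad\text{and}\qquad R_{s}\geq T-E\ \text{ where } h=0,
\end{align}
with $E=C\delta^{2}\log(1/\delta)$. Let $\delta$ be so small that $2E<a\delta$ and $2E<a^{2}/16$.

For $|\theta(z,\zeta)|\leq a$ define
\begin{align*}
 W(z,\zeta)=\max\bigl\{R_{s}(z,\zeta+t):t\in\R,\ |h(z,\zeta+t)|\leq a\bigr\}.
\end{align*}
This function is continuous and independent of $\Re\zeta$, and $|W-T|\leq E$ by \eqref{E:peak}. Suppose the maximum at $(z_{0},\zeta_{0})$ is attained at $t_{0}$. Then \eqref{E:peak} shows that $|h(z_{0},\zeta_{0}+t_{0})|\leq2E/\delta<a$. Hence $W(z,\zeta)\geq R_{s}(z,\zeta+t_{0})$ near $(z_{0},\zeta_{0})$, with equality at that point. It follows that $W$ has the sub-mean value property on small complex discs centered there. So $W$ is plurisubharmonic on $\{|\theta|<a\}$.

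Now set
\begin{align*}
 u(z)=\min\{W(z,\zeta):|\theta(z,\zeta)|\leq a\}.
\end{align*}
Then $u$ is continuous and $\rho-E\leq u\leq\rho+2A\delta^{2}+E$. Comparison with $\theta=0$ shows that the minimum is attained only where $\theta^{2}\leq2E$, hence where $|\theta|<a/4$. Given $z_{0}$, choose a small ball $V_{1}$ about $z_{0}$ on which $|\Im G-\Im G(z_{0})|<a/4$. Let $I$ be the open interval of radius $a/2$ about $\Im G(z_{0})$. The tube $V_{1}\times(\R+iI)$ lies in $\{|\theta|<a\}$ and contains all minimum points over $V_{1}$. By the minimum principle, $u$ is plurisubharmonic on $V_{1}$.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:proof}

We patch the functions of Proposition \ref{P:local}, in space and over dyadic scales, by Richberg's method \cite{Ric}. Recall the regularized maximum \cite[Lemma I.5.18]{Dem2} of finitely many numbers $t_{\alpha}$ with parameters $\epsilon_{\alpha}>0$:
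\begin{align*}
 \mathcal{M}(t)=\int\max_{\alpha}(t_{\alpha}+\epsilon_{\alpha}y_{\alpha})\prod_{\alpha}\vartheta(y_{\alpha})\,dy_{\alpha}.
\end{align*}
Here $\vartheta$ is a smooth, even probability density supported in $[-1,1]$. The function $\mathcal{M}$ is smooth, convex and non-decreasing in each variable, and it commutes with adding one constant to all variables. It lies between $\max t_{\alpha}$ and $\max(t_{\alpha}+\epsilon_{\alpha})$. Its derivatives of order $k\geq1$ are $\mathcal{O}((\min\epsilon_{\alpha})^{1-k})$. The variable $t_{\alpha}$ may be omitted if $t_{\alpha}+\epsilon_{\alpha}\leq t_{\beta}-\epsilon_{\beta}$ for some $\beta$.

\medskip

Cover $b\Omega$ by finitely many open sets $V_{i}$, each relatively compact in one of the neighborhoods of Proposition \ref{P:local}. Choose $\chi_{i}\in\mathcal{C}_{c}^{\infty}(V_{i},[0,1])$ such that the sets $\{\chi_{i}=1\}$ cover a neighborhood of $b\Omega$. For large $j$ and $\alpha=(i,j)$ set
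\begin{align*}
 \delta_{j}=2^{-j},\qquad e_{j}=j\,4^{-j},\qquad D_{\alpha}=\{z\in V_{i}:\delta_{j}/2<|\rho(z)|<4\delta_{j}\}.
\end{align*}
Take $u$ from Proposition \ref{P:local} with $\delta=8\delta_{j}$, and convolve it with a radial mollifier whose radius is a small fixed multiple of $\delta_{j}$. This convolution changes $\rho$, and each of its derivatives, by $\mathcal{O}(\delta_{j}^{2})$. We thus obtain a smooth plurisubharmonic function $u_{\alpha}$ near $\overline{D}_{\alpha}$ with
\begin{align}\label{E:ualpha}
 |\nabla^{k}(u_{\alpha}-\rho)|\leq K_{k}\,e_{j}\delta_{j}^{-k},\qquad k\geq0,
\end{align}
where $K_{k}$ does not depend on $\alpha$.

Let $\chi\in\mathcal{C}_{c}^{\infty}((\frac12,4),[0,1])$ equal $1$ on $[1,2]$. Let $b(s)=s^{2}\log(1/|s|)$ and $\psi_{0}=1+\kappa|z|^{2}$, where $\kappa>0$ is such that $\kappa|z|^{2}\leq\frac{1}{16}$ near $\overline{\Omega}$. With $A_{1}=18(2K_{0}+1)$ and a constant $A_{2}$ to be chosen, define
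\begin{align*}
 F_{\alpha}(s,z)=s+A_{1}e_{j}\,\chi(|s|/\delta_{j})\chi_{i}(z)+A_{2}\,b(s)\psi_{0}(z),\qquad
 v_{\alpha}(z)=F_{\alpha}(u_{\alpha}(z),z).
\end{align*}
We only use $j\geq j_{0}$, where $j_{0}$ is large and is chosen after $A_{2}$. We may then assume that $\delta_{j}/4\leq|u_{\alpha}|\leq8\delta_{j}$ on $\overline{D}_{\alpha}$. For $|s|\leq8\delta_{j}$ we have $\partial_{s}F_{\alpha}=1+\mathcal{O}((A_{1}+A_{2})j\delta_{j})$, so we may also assume that
\begin{align}\label{E:monotone}
 \tfrac12\leq\partial_{s}F_{\alpha}\leq2\quad\text{for }|s|\leq8\delta_{j}.
\end{align}

\medskip

We first show that $v_{\alpha}$ is strictly plurisubharmonic. By the chain rule,
\begin{align*}
 H_{v_{\alpha}}=\partial_{s}F_{\alpha}\,H_{u_{\alpha}}
 +\Bigl[\partial_{s}^{2}F_{\alpha}\,|\xi u_{\alpha}|^{2}+2\Re\bigl(\xi u_{\alpha}\,\overline{\xi\partial_{s}F_{\alpha}}\bigr)+H_{F_{\alpha}}\Bigr].
\end{align*}
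Here $\xi$ and $H$ act on $F_{\alpha}$ in the variable $z$ only, and $s=u_{\alpha}(z)$. The first term is non-negative by \eqref{E:monotone}. The summand of $F_{\alpha}$ containing $A_{1}$ contributes at least $-Cj(|\xi u_{\alpha}|^{2}+\delta_{j}^{2}|\xi|^{2})$ to the bracket. Put $L=\log(1/|s|)$. For $L\geq3$ we have $b''\geq L$ and $|b'|\leq2|s|L$. So $b\psi_{0}$ contributes at least
\begin{align*}
 L\Bigl(|\xi u_{\alpha}|^{2}-4\kappa|s||z||\xi||\xi u_{\alpha}|+\kappa s^{2}|\xi|^{2}\Bigr)
 \geq\frac{L}{2}\bigl(|\xi u_{\alpha}|^{2}+\kappa s^{2}|\xi|^{2}\bigr).
\end{align*}
As $L$ is comparable to $j$ and $|s|$ to $\delta_{j}$, we can fix $A_{2}$, independently of $\alpha$ and $j_{0}$, such that $H_{v_{\alpha}}(\xi,\xi)\geq e_{j}|\xi|^{2}$ on $\overline{D}_{\alpha}$.

\medskip

Next we compare the functions $v_{\alpha}$ with each other. Let $\rho^{*}=\rho+A_{2}b(\rho)\psi_{0}$. By \eqref{E:ualpha} and \eqref{E:monotone},
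\begin{align*}
 \bigl|v_{\alpha}-\rho^{*}-A_{1}e_{j}\,\chi(|\rho|/\delta_{j})\chi_{i}\bigr|\leq2K_{0}e_{j}\quad\text{on }\overline{D}_{\alpha}.
\end{align*}
Let $0<|\rho(z)|<\delta_{j_{0}}$. There is an index $\beta=(i',j')$ with $j'\geq j_{0}$, $\chi_{i'}(z)=1$ and $\delta_{j'}\leq|\rho(z)|\leq2\delta_{j'}$. In particular, $z\in D_{\beta}$. Suppose that $z\in bD_{\alpha}$. Then $\chi(|\rho|/\delta_{j})\chi_{i}$ vanishes at $z$. Also $|j-j'|\leq2$, so that $e_{j'}\geq e_{j}/16$. Hence, at $z$,
\begin{align*}
 v_{\alpha}+e_{j}\leq\rho^{*}+(2K_{0}+1)e_{j}<\rho^{*}+17(2K_{0}+1)e_{j'}\leq v_{\beta}-e_{j'}.
\end{align*}
For $0<|\rho(z)|<\delta_{j_{0}}$, let $r(z)$ be the regularized maximum of those $v_{\alpha}(z)$ for which $z\in D_{\alpha}$, with parameters $\epsilon_{(i,j)}=e_{j}$. The last inequality says that $v_{\alpha}$ may be omitted near $bD_{\alpha}$. Therefore $r$ is smooth. It is strictly plurisubharmonic, since $H_{r}$ dominates a convex combination of the $H_{v_{\alpha}}$.

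By \eqref{E:ualpha} we have $|\nabla^{k}u_{\alpha}|\lesssim\delta_{j}^{1-k}$ for $k\geq1$. The chain rule then gives $|\nabla^{k}(v_{\alpha}-\rho)|\lesssim e_{j}\delta_{j}^{-k}$ for all $k\geq0$. Now $r-\rho$ is the regularized maximum of the functions $v_{\alpha}-\rho$. Boundedly many $\alpha$ occur at each point, and for these $\delta_{j}$ is comparable to $|\rho|$. Another application of the chain rule gives \eqref{E:Main1}.

\medskip

Set $r=0$ on $b\Omega$. By \eqref{E:Main1}, $r$ is of class $\mathcal{C}^{1}$ and $dr=d\rho$ on $b\Omega$. The gradient of $r$ is continuous across the smooth hypersurface $b\Omega$, and the second derivatives of $r$ off $b\Omega$ are locally integrable. Thus these are also its second derivatives in the sense of distributions. So $r$ is plurisubharmonic across $b\Omega$.

To see \eqref{E:Main2} near $b\Omega$, let $t=|z-z'|$ be small. If $\operatorname{dist}(z,b\Omega)\geq2t$, integrate \eqref{E:Main1} with $k=2$ along the segment from $z$ to $z'$. Otherwise, use \eqref{E:Main1} with $k=1$ at both points.

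It remains to extend $r$ to $\Omega$. Choose $\epsilon_{0}>0$ such that $\frac12\leq r/\rho\leq2$ for $0<|\rho|<\epsilon_{0}$, and let $D=\{\rho<\epsilon_{0}\}$. Choose $\epsilon_{1}>0$ such that $v_{0}=\epsilon_{1}|z|^{2}-\epsilon_{0}/8$ is at most $-\epsilon_{0}/16$ on $D$. Replace $r$ by the regularized maximum of $r$ and $v_{0}$, with small parameters. This changes nothing near $b\Omega$ or outside $\Omega$, and it gives $v_{0}$ where $\rho<-\epsilon_{0}/2$. Extend the result by $v_{0}$ to the rest of $\Omega$. After shrinking $D$ slightly, we obtain a function with all the properties claimed in Theorem \ref{T:Main}. \qed

\section{Proof of Theorem \ref{T:Sharp}}\label{S:example}

The domain is built from infinitely many small twists, of the kind that occurs in the worm domain of Diederich and Forn\ae ss \cite{DF2}. The notation of this section is independent of that of Sections \ref{S:modification}--\ref{S:proof}.

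Write $w=z_{n}$ and $z_{1}=e^{\tau}$, $\tau=x+iy$. Functions of $\tau$ which are $2\pi$-periodic in $y$ are regarded as functions of $z_{1}$, and $\Delta=\partial_{x}^{2}+\partial_{y}^{2}$. We shall take $\Omega=\{\rho<0\}$ with
\begin{align*}
 \rho=\Re\bigl(we^{g(z_{1})}\bigr)+Q+\sigma(z_{1}),\qquad Q=(|z_{2}|^{2}+\dots+|z_{n}|^{2})\,e^{|z_{1}|^{2}}.
\end{align*}

\begin{lemma}\label{L:model}
There are absolute constants $c_{0}\in(0,1)$ and $C_{0}\geq1$ with the following property. Suppose that $g:\C\to\C$ and $\sigma:\C\to\R$ are smooth and that
\begin{enumerate}
 \item[(a)] $g=0$ for $x\notin(0,1)$, $\sigma=0$ for $x\leq0$, and $\sigma$ is an affine function of $x$ with positive slope for $x\geq1$;
 \item[(b)] the $\mathcal{C}^{2}$-norms of $g$ and $\sigma$ on $\{0\leq x\leq1\}$ are at most $c_{0}$;
 \item[(c)] $\Delta\sigma\geq C_{0}\bigl(|g_{\overline{\tau}}|^{2}+|\Delta\Im g|^{2}\bigr)+|\sigma||\Delta\Re g|$ for $0<x<1$.
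\end{enumerate}
Then $\rho$ is a defining function of a smoothly bounded domain, and \eqref{E:psh} holds.
\end{lemma}

\begin{proof}
For fixed $z_{1}$, the function $\rho$ is a strictly convex quadratic in the other variables, with minimum $\sigma-\frac14e^{2\Re g-|z_{1}|^{2}}$. If $c_{0}$ is small, this minimum is negative for $x\leq1$. For $x\geq1$ it depends only on $x$, has positive derivative, and tends to infinity. Hence $\Omega$ is a bounded domain, fibered by balls over a disc, and $d\rho\neq0$ on $\{\rho=0\}$.

The function $Q$ is plurisubharmonic, so \eqref{E:psh} is clear where $x\notin(0,1)$. For $0<x<1$ we use $\tau$ as the first coordinate. Then
\begin{align*}
 H_{Q}(\xi,\xi)\geq\bigl|\xi_{n}+w|z_{1}|^{2}\xi_{1}\bigr|^{2}+Q|\xi_{1}|^{2}\geq c\bigl(|\xi_{n}|^{2}+Q|\xi_{1}|^{2}\bigr)
\end{align*}
with an absolute constant $c>0$, since $|w|^{2}\leq Q$. Furthermore,
\begin{align*}
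 H_{\Re(we^{g})}(\xi,\xi)=\Re\bigl(e^{g}g_{\overline{\tau}}\,\xi_{n}\overline{\xi}_{1}\bigr)
 +\Re\Bigl(we^{g}\bigl(\tfrac14\Delta g+g_{\tau}g_{\overline{\tau}}\bigr)\Bigr)|\xi_{1}|^{2}.
\end{align*}
On $b\Omega$ we have
\begin{align*}
 \Re(we^{g}\Delta g)=-(Q+\sigma)\Delta\Re g-\Im(we^{g})\,\Delta\Im g.
\end{align*}
Choose $c_{0}$ so small that $|\Delta\Re g|\leq c$, $|e^{g}|\leq2$ and $|g_{\tau}|\leq1$. The (sc)-(lc) inequality then gives, on $b\Omega$,
\begin{align*}
 H_{\rho}(\xi,\xi)\geq\tfrac14\Bigl(\Delta\sigma-|\sigma||\Delta\Re g|-C_{0}\bigl(|g_{\overline{\tau}}|^{2}+|\Delta\Im g|^{2}\bigr)\Bigr)|\xi_{1}|^{2},
\end{align*}
with $C_{0}$ depending only on $c$.
\end{proof}

\emph{The $j$-th twist.} Fix $j\geq1$. Set $x_{j}=2^{-j}$, $b=2^{-j-4}$ and $I_{j}=(x_{j}-4b,x_{j}+4b)$. The intervals $I_{j}$ are disjoint and lie in $(0,\frac58)$. Let $\kappa(x)$ be a smooth function which equals $1$ for $|x-x_{j}|\leq2b$ and $0$ for $|x-x_{j}|\geq3b$. Let $\Lambda(x)$ be a smooth convex function which vanishes to the left of $I_{j}$, such that $\Lambda''$ is supported in $\{b\leq|x-x_{j}|<4b\}$ and $\Lambda''\geq1$ for $2b\leq|x-x_{j}|\leq3b$.

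The twist depends on a parameter $\ell\in(0,\frac{1}{10})$. Set
\begin{align*}
 N=\log(1/\ell),\qquad Y=2\pi+\ell.
\end{align*}
We call a quantity \emph{tame} if, for fixed $j$, it is bounded by some power of $1/\ell$ as $\ell\to0$. Let $\beta$ be a smooth function with values in $[0,1]$, supported in $[2\pi-2,2\pi]$, equal to $1$ on $[2\pi-1,2\pi-\ell]$, and with tame derivatives. Let $\gamma$ be the smooth $2\pi$-periodic function which equals $\beta(y)/(Y-y)$ on $[0,2\pi]$. Define $\Gamma(y)$ and $p(y)$ by
\begin{align*}
 \Gamma'=\gamma,\qquad p''=C_{0}\gamma^{2}+1,\qquad\Gamma(0)=p(0)=p'(0)=0,
\end{align*}
and put $J=\Gamma(2\pi)$. Then
\begin{align}\label{E:profile}
 \Gamma(\ell)=0,\qquad\Gamma(Y)=J\geq\frac{N}{2},\qquad0\leq p(y)\leq C_{1}Ny\ \text{ on }[0,Y],
\end{align}
with an absolute constant $C_{1}$. Indeed, $J\geq\log\frac{1}{2\ell}$, the function $p$ is convex, and
\begin{align*}
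 p(Y)=\int_{0}^{Y}(Y-y)p''(y)\,dy\leq C_{0}\log\frac{3}{\ell}+\frac{Y^{2}}{2}.
\end{align*}

Since $p''$ is periodic, there are tame real numbers $a_{1}$, $a_{2}$ such that $p(y)-a_{1}y-a_{2}y^{2}$ is periodic. Define the periodic functions
\begin{align*}
 g_{j}&=\kappa(x)\Bigl(\Gamma(y)+\frac{iJ\tau}{2\pi}\Bigr),\\
 \sigma_{j}&=\kappa(x)\bigl(p(y)-a_{1}y+a_{2}(x^{2}-y^{2})\bigr)+M\Lambda(x).
\end{align*}
For $|x-x_{j}|\leq2b$ we have $|\partial_{\overline{\tau}}g_{j}|=\gamma/2$, $\Delta\Im g_{j}=0$ and $\Delta\sigma_{j}\geq p''$, for any $M>0$. For $2b\leq|x-x_{j}|\leq3b$ we have $\Lambda''\geq1$. Hence we can choose a tame $M>0$ such that
\begin{align}\label{E:block}
 \Delta\sigma_{j}\geq C_{0}\bigl(|\partial_{\overline{\tau}}g_{j}|^{2}+|\Delta\Im g_{j}|^{2}\bigr)+1\quad\text{for }|x-x_{j}|\leq3b.
\end{align}
Elsewhere $g_{j}=0$ and $\Delta\sigma_{j}\geq0$. The function $\sigma_{j}$ vanishes to the left of $I_{j}$. To the right of $I_{j}$ it is affine in $x$ with positive slope. Each $\mathcal{C}^{k}$-norm of $g_{j}$ and $\sigma_{j}$ on $\{0\leq x\leq1\}$ is tame.

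\medskip

\emph{An analytic disc.} Consider the rectangle $S=\{|x-x_{j}|\leq b,\ 0\leq y\leq Y\}$. On $S$ we have $\sigma_{j}=p(y)+\Re F_{1}(\tau)$, where $F_{1}$ is a quadratic polynomial with tame coefficients. Let $k=\pi/(2b)$ and
\begin{align*}
 F(\tau)=-i\sin k(\tau-x_{j}),\qquad F_{2}(\tau)=\exp(e^{2\tau})\sin^{2}k(\tau-x_{j}).
\end{align*}
Then $\Re F=\cos k(x-x_{j})\,\sinh ky\geq0$ on $S$. The function $|F|^{2}e^{|z_{1}|^{2}}-\Re F_{2}$ does not depend on $\ell$ and vanishes for $y=0$. So for small $\ell$,
\begin{align}\label{E:F2}
 \bigl||F|^{2}e^{|z_{1}|^{2}}-\Re F_{2}\bigr|\leq Ny\quad\text{on } S.
\end{align}
For $0<\delta\leq\ell$ define the holomorphic map $Z_{j}(\tau)=(e^{\tau},0,\dots,0,w_{j}(\tau))$, where
\begin{align*}
 w_{j}=-e^{-i\delta J\tau/(2\pi)}\Bigl(\delta F+\delta^{2}\bigl(F_{1}+F_{2}-i(C_{1}+1)N\tau+\ell\bigr)\Bigr).
\end{align*}
Let $\rho_{j}=\Re(we^{\delta g_{j}})+Q+\delta^{2}\sigma_{j}$. Expansion in $\delta$ gives, on $S$,
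\begin{align}\label{E:expand}
 \rho_{j}\circ Z_{j}={}&-\delta e^{\delta\Gamma}\Re F\\
 &+\delta^{2}\Bigl[|F|^{2}e^{|z_{1}|^{2}}-\Re F_{2}+p-(C_{1}+1)Ny-\ell\Bigr]+\delta^{3}T,\notag
\end{align}
where $|T|$ has a tame bound which does not depend on $\delta$. By \eqref{E:profile} and \eqref{E:F2}, the bracket lies between $-2(C_{1}+1)Ny-\ell$ and $-\ell$.

\medskip

\emph{Choice of the parameters.} We proceed by induction on $j$, starting with $\delta_{0}=1$. Put $\delta=\ell^{m}$. First fix a large $m$, depending on $j$. Then take $\ell$ so small that \eqref{E:F2} holds and $\delta_{j}:=\delta\leq\delta_{j-1}$ satisfies:
\begin{enumerate}
 \item the $\mathcal{C}^{j+1}$-norms of $\delta g_{j}$ and $\delta^{2}\sigma_{j}$ on $\{0\leq x\leq1\}$ are at most $2^{-j}c_{0}\delta_{j-1}^{3}$;
 \item $\delta(|\sigma_{j}|+1)|\Delta\Re g_{j}|\leq1$, and $\delta(|T|+1)\leq\ell/2$ on $S$;
 \item $\max_{S}|w_{j}|\leq1/j$ and $\mu(2\max_{S}|w_{j}|)\leq N\delta/j$.
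\end{enumerate}
Conditions (1) and (2) can be met because they involve only finitely many tame quantities. For (3), note that $\max_{S}|w_{j}|=\mathcal{O}(\delta)$ as $\ell\to0$ if $m$ is large, and that $\log(1/\delta)=mN$. The hypothesis on $\mu$ thus gives $\mu(2\max_{S}|w_{j}|)=o(N\delta)$.

Now set
\begin{align*}
 g=\sum_{j\geq1}\delta_{j}g_{j},\qquad\sigma=\sum_{j\geq1}\delta_{j}^{2}\sigma_{j}.
\end{align*}
By (1), these functions are smooth and satisfy (a) and (b) of Lemma \ref{L:model}. For $x\in I_{j}$ we have $g=\delta_{j}g_{j}$, while $\sigma-\delta_{j}^{2}\sigma_{j}=\sum_{i>j}\delta_{i}^{2}\sigma_{i}$ is affine in $x$ and bounded by $\delta_{j}^{3}$. By (2), $|\sigma||\Delta\Re g|\leq\delta_{j}^{2}$ there. So \eqref{E:block} gives (c) for $|x-x_{j}|\leq3b$. Outside these strips $g$ vanishes and $\Delta\sigma\geq0$. Hence $\Omega$ is smoothly bounded and $\rho$ satisfies \eqref{E:psh}.

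Since $|\rho-\rho_{j}|\leq\delta^{3}$ over $I_{j}$, it follows from \eqref{E:expand} and (2) that
\begin{align}\label{E:disc}
 -C_{2}N\delta^{2}(y+\ell)\leq\rho\circ Z_{j}+\delta e^{\delta\Gamma}\Re F<0\quad\text{on } S,
\end{align}
where $C_{2}=2(C_{1}+1)$. In particular, $Z_{j}(S)\subset\Omega$. As $j\to\infty$, these sets approach the circle $\Sigma=\{|z_{1}|=1,\ z_{2}=\dots=z_{n}=0\}\subset b\Omega$.

\medskip

\emph{The contradiction.} Suppose that $r$ is a $\mathcal{C}^{1}$ defining function, plurisubharmonic in $\Omega$ near $b\Omega$, whose gradient has modulus of continuity $\mathcal{O}(\mu)$. Near $\Sigma$ we may use $\rho$ as a real coordinate in place of $\Re w$. In these coordinates,
\begin{align*}
 r=a\rho\quad\text{with}\quad a=\int_{0}^{1}\frac{\partial r}{\partial\rho}(\,\cdot\,,s\rho)\,ds.
\end{align*}
Near $\Sigma$ the function $a$ lies between two positive constants. It has modulus of continuity $\mathcal{O}(\mu)$, because concavity gives $\mu(Ct)\leq C\mu(t)$ for $C\geq1$, and $t\lesssim\mu(t)$ for bounded $t$.

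Let $j$ be large, and write $a_{y}(x)=a(Z_{j}(x+iy))$. The points $Z_{j}(x+i\ell)$ and $Z_{j}(x+iY)$ have the same first coordinate. So (3) gives
\begin{align}\label{E:close}
 |a_{\ell}-a_{Y}|\lesssim N\delta/j.
\end{align}
Here and below, the constants may depend on $r$ but not on $j$.

The function $v=r\circ Z_{j}$ is continuous and negative on $S$, and subharmonic in its interior. It is therefore at most the bounded harmonic function with boundary values $v$ on the side $y=Y$ and $0$ on the other three sides. Let $\phi(x)=\cos k(x-x_{j})$, the first Dirichlet eigenfunction of the interval $|x-x_{j}|\leq b$. Integrating over this interval and separating variables, we get
\begin{align*}
 \frac{1}{\sinh k\ell}\int v(x+i\ell)\phi(x)\,dx\leq\frac{1}{\sinh kY}\int v(x+iY)\phi(x)\,dx.
\end{align*}
Insert the lower bound from \eqref{E:disc} on the left and the upper bound on the right. By \eqref{E:profile} and $\sinh k\ell\geq k\ell$, this yields
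\begin{align*}
 -\delta\int a_{\ell}\phi^{2}-\frac{2C_{2}N\delta^{2}}{k}\int a_{\ell}\phi\leq-\delta e^{\delta J}\int a_{Y}\phi^{2}.
\end{align*}
As $e^{\delta J}\geq1+N\delta/2$, it follows that
\begin{align*}
 \frac{N\delta}{2}\int a_{Y}\phi^{2}\leq\int|a_{\ell}-a_{Y}|\,\phi^{2}+\frac{2C_{2}N\delta}{k}\int a_{\ell}\phi.
\end{align*}
Now $\int\phi^{2}=b$, $\int\phi\leq2b$ and $k=2^{j+3}\pi$. Dividing by $bN\delta$ and using \eqref{E:close}, we arrive at $1\lesssim1/j+2^{-j}$. This is false for large $j$, and Theorem \ref{T:Sharp} is proved. \qed

\section{Proof of Corollary \ref{C:DF}}\label{S:DF}

Part (i) holds because the functions $-(-t)^{\eta}$ on $t<0$, for $\eta\in(0,1]$, and $t^{\eta}$ on $t>0$, for $\eta\geq1$, are convex and have positive derivative.

For (ii), recall that the Green function with pole $z_{0}$ is the supremum of the negative plurisubharmonic functions on $\Omega$ which are at most $\log|z-z_{0}|+\mathcal{O}(1)$ near $z_{0}$. Let $L=\log(|z-z_{0}|/\operatorname{diam}\Omega)$. Take a ball $B\ssubset\Omega$ about $z_{0}$ and $C>0$ with $Cr<L$ on $bB$. The function which equals $L$ on $B$ and $\max\{L,Cr\}$ on $\Omega\setminus B$ is a competitor. So the Green function lies between $Cr$ and $0$ outside $B$.

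\medskip

We turn to (iii). Below, upper signs refer to $r_{1}$ and lower signs to $r_{2}$. Let $\mathcal{N}$ be the compact set of pairs $(z,\xi)$ with $z\in b\Omega$, $|\xi|=1$ and $H_{\rho}(\xi,\xi)(z)=0$. Let $\nu$ and $\lambda$ be as in Section \ref{S:prelim}. We first construct a smooth real function $\Phi$ near $b\Omega$ with
\begin{align}\label{E:Phi}
 H_{\Phi}(\xi,\xi)-(1+\epsilon^{-1})|\xi\Phi|^{2}\mp\lambda>-\epsilon\quad\text{on }\mathcal{N}.
\end{align}
Let $E_{1},\dots,E_{4n}$ be the real coordinate vectors and their negatives. Write $\pm\nu=\sum a_{i}E_{i}$ with smooth functions $a_{i}\geq1$. Let $u$ be the convolution of $r$ with a radial mollifier of radius $\delta$, and set
\begin{align*}
 \varphi_{i}(z)=\delta^{-1}(u-\rho)(z-\delta E_{i}),\qquad\Phi=\sum_{i}\bigl(a_{i}\varphi_{i}+K\varphi_{i}^{2}\bigr).
\end{align*}
By \eqref{E:Main1}, $|\varphi_{i}|\lesssim\delta\log(1/\delta)$ on $b\Omega$. Since $u$ is plurisubharmonic, we have on $\mathcal{N}$
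\begin{align*}
 H_{\varphi_{i}}(\xi,\xi)(z)\geq-\delta^{-1}H_{\rho}(\xi,\xi)(z-\delta E_{i})=E_{i}\bigl(H_{\rho}(\xi,\xi)\bigr)(z)+\mathcal{O}(\delta).
\end{align*}
For fixed $K>0$ and $\delta\to0$ the coefficients $a_{i}+2K\varphi_{i}$ are positive. So, uniformly on $\mathcal{N}$,
\begin{align*}
 H_{\Phi}&=\sum_{i}\Bigl[(a_{i}+2K\varphi_{i})H_{\varphi_{i}}+2K|\xi\varphi_{i}|^{2}+2\Re\bigl(\xi a_{i}\,\overline{\xi\varphi_{i}}\bigr)+\varphi_{i}H_{a_{i}}\Bigr]\\
 &\geq\pm\lambda+K\sum_{i}|\xi\varphi_{i}|^{2}-\frac{C}{K}-o(1).
\end{align*}
Also $|\xi\Phi|^{2}\leq C\sum_{i}|\xi\varphi_{i}|^{2}+o(1)$. In both estimates $C$ is independent of $K$. Choosing first $K$ large and then $\delta$ small gives \eqref{E:Phi}.

By compactness and \eqref{E:psh}, there are $M>0$ and $\epsilon'<\epsilon$ such that
\begin{align}\label{E:PhiAll}
 MH_{\rho}+H_{\Phi}-(1+\epsilon^{-1})|\xi\Phi|^{2}\mp\lambda\geq-\epsilon'\quad\text{for all } z\in b\Omega,\ |\xi|=1.
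\end{align}
Let $\tilde{r}=\rho e^{\mp\Phi}$ and $|\xi|=1$. On the side of $b\Omega$ where $\mp\rho>0$, a direct computation and \eqref{E:Taylor} give
\begin{align*}
 \frac{H_{\tilde{r}}}{|\tilde{r}|}
 &=\frac{H_{\rho}}{|\rho|}+H_{\Phi}\pm|\xi\Phi|^{2}\mp2\Re\Bigl(\frac{\xi\tilde{r}}{|\tilde{r}|}\,\overline{\xi\Phi}\Bigr)\\
 &\geq\frac{H_{\rho}\circ\pi}{|\rho|}\mp\lambda+H_{\Phi}-(1+\epsilon^{-1})|\xi\Phi|^{2}-\epsilon\frac{|\xi\tilde{r}|^{2}}{\tilde{r}^{2}}-C|\rho|.
\end{align*}
By \eqref{E:PhiAll} and continuity, the right hand side is at least $-\epsilon-\epsilon|\xi\tilde{r}|^{2}/\tilde{r}^{2}$ once $|\rho|$ is small. This is \eqref{E:FH}. \qed

\begin{thebibliography}{99}

\bibitem{AY} M. Adachi and J. Yum, \emph{Diederich--Forn\ae ss and Steinness indices for abstract CR manifolds}, J. Geom. Anal. \textbf{31} (2021).

\bibitem{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

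\bibitem{BS} H. P. Boas and E. J. Straube, \emph{Sobolev estimates for the $\overline{\partial}$-Neumann operator on domains in $\mathbb{C}^{n}$ admitting a defining function that is plurisubharmonic on the boundary}, Math. Z. \textbf{206} (1991), 81--88.

\bibitem{Del} H. Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\mathbb{C}^{n}$, using a weighted $L^{2}$ estimate for the $\overline{\partial}$ equation}, Ann. Inst. Fourier \textbf{48} (1998), 967--997.

\bibitem{Dem1} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{Dem2} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DF1} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

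\bibitem{DF2} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

\bibitem{FH1} J. E. Forn\ae ss and A.-K. Herbig, \emph{A note on plurisubharmonic defining functions in $\mathbb{C}^{2}$}, Math. Z. \textbf{257} (2007), 769--781.

\bibitem{FH2} J. E. Forn\ae ss and A.-K. Herbig, \emph{A note on plurisubharmonic defining functions in $\mathbb{C}^{n}$}, Math. Ann. \textbf{342} (2008), 749--772.

\bibitem{GH} A.-K. Gallagher and T. Harz, \emph{On plurisubharmonic defining functions for pseudoconvex domains in $\mathbb{C}^{2}$}, arXiv:2204.13270.

\bibitem{Har} P. S. Harrington, \emph{The Diederich--Forn\ae ss index and good vector fields}, arXiv:1705.05815.

\bibitem{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kis} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

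\bibitem{KLP} S. G. Krantz, B. Liu and M. Peloso, \emph{Geometric analysis on the Diederich--Forn\ae ss index}, arXiv:1606.02343.

\bibitem{Liu} B. Liu, \emph{The Diederich--Forn\ae ss index I: for domains of non-trivial index}, Adv. Math. \textbf{353} (2019).

\bibitem{Mer} L. Mernik, \emph{Plurisubharmonic defining functions in $\mathbb{C}^{2}$}, arXiv:2007.04264.

\bibitem{Ric} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem{Yum} J. Yum, \emph{On the Steinness index}, J. Geom. Anal. \textbf{29} (2019).

\end{thebibliography}

\end{document}
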